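\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{Scalar field theories of gravitation with derivative couplings:
post-Newtonian parameters, frame dragging, and the motion of planets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study theories of gravitation whose physical metric is built from scalar fields on a Minkowski background, with or without a universal time, and with arbitrary reflection invariant derivative couplings. We show that they have no frame dragging, and that a set of ten post-Newtonian parameters belongs to one of them if and only if $\alpha_1=-4(1+\gamma)$. We then treat the Lorentz invariant Lagrangian theories that lie outside this parametrization and have been reported to pass the classical tests. In them a small self-gravitating body does not move as a test particle. It moves as in a conformally flat theory. For couplings with first derivatives we obtain the post-Newtonian many-body Lagrangian. When test particles see the Schwarzschild metric, as in geometric scalar gravity and in Bragan\c{c}a's theory, this Lagrangian gives one third of the observed relativistic perihelion advance of Mercury and a Nordtvedt parameter equal to $-20/3$.
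\end{abstract}

\section{Introduction}

In Newton's theory one function, the potential, carries the whole of gravitation, and the first relativistic theories tried to keep this economy. Nordstr\"om's theory \cite{nordstrom}, put in geometric form by Einstein and Fokker \cite{fokker}, has a metric conformal to the Minkowski metric. Such a metric does not bend light. In the parametrized post-Newtonian (PPN) formalism \cite{will93,will14} it has $\gamma=-1$, whereas observation gives $\gamma=1$.

One remedy is to add a universal time, so that the scalar field can act differently on time and on space. The resulting stratified theories can have $\gamma=1$. Ni \cite{ni} and Nordtvedt and Will \cite{nw} examined those without derivative couplings and found a large preferred frame parameter, $\alpha_1=-4(1+\gamma)$. Preferred frame scalar theories of other kinds are still being studied \cite{arminjon}.

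Bragan\c{c}a and Lemos \cite{bl} gathered stratified and conformal theories in one framework, with a self-energy term in the field equation, and gave a rule for reading off the two parameters $\beta$ and $\gamma$. They left two problems. The first is to find the other eight parameters and decide whether any scalar theory can match general relativity. The second is to decide whether a coupling such as $T^{ab}\partial_a\Phi\,\partial_b\Phi$ can give a viable theory with no preferred frame.

Derivative couplings of this type, called disformal by Bekenstein \cite{bekenstein}, have produced the most successful Lorentz invariant scalar theories. The geometric scalar gravity of Novello et al.\ \cite{gsg} has the Schwarzschild metric as an exact solution. Bittencourt et al.\ \cite{more} derived its post-Newtonian field equation and noted that it does not fit the PPN formalism. More recently Bragan\c{c}a \cite{viable} built a Lagrangian theory with $\beta=\gamma=1$ for a spherical source, and concluded that it passes every classical solar system test. In both theories the coupling depends on the direction of the gradient of the field and not on its size, and the planets are treated as test particles. Disformal couplings with a regular coefficient, added to general relativity, have also been analyzed \cite{ip,brax}.

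In this paper we solve the two problems of Ref.~\cite{bl}. We show that $\alpha_1=-4(1+\gamma)$ holds for any number of scalar fields, any field equations, and any derivative couplings that respect reflections, and that it is the only restriction on the ten PPN parameters. The relation comes from the exact absence of frame dragging, which holds also when there is no PPN metric. We then show that the theories of Refs.~\cite{gsg,viable} fail even the perihelion test. The gradient inside a planet is dominated by the planet's own field, and this switches off the derivative coupling to the orbital motion. We give a law of motion for small bodies at any derivative order, and, for first derivatives, a Lagrangian that interpolates between test particles and planets.

Some of the tools are known. The reflection argument is a nonlinear form of the fact that scalar fields have no odd parity perturbations \cite{rw}. The description of a body by a field dependent mass is due to Eardley \cite{eardley}. The small body limit follows Gralla \cite{gralla}, and the distributional step is of the kind used by Geroch and Weatherall \cite{geroch}. That a body's own field can change its response to a scalar is familiar from screening mechanisms \cite{hui}.

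The plan is the following. In Sec.~\ref{sec:theory} we define the theories and derive two general results. In Sec.~\ref{sec:weak} we find the PPN parameters and the many-body Lagrangian. In Sec.~\ref{sec:app} we apply them to specific theories. Section~\ref{sec:conc} contains the conclusions. We put $G=c=1$ and use the signature $(-,+,+,+)$.

\section{Building a general scalar field theory of gravitation with derivative couplings}
\label{sec:theory}

\subsection{Postulates and classes of theories}

The prior structure is the Minkowski metric $\eta_{ab}$, to which a universal time $t$ may be added. The gravitational field is a finite set of scalar fields, denoted collectively by $\Phi$. A \emph{scalar theory} is one that obeys three postulates.

\begin{enumerate}
\item[(i)] The physical metric $g[\Phi]$ is built from $\Phi$ and the prior structure alone. It is covariant, i.e.,
\begin{equation}
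g[\Phi\circ P]=P^*g[\Phi]
\label{cov}
\end{equation}
for every symmetry $P$ of the prior structure, spatial reflections included.
\item[(ii)] Test particles follow geodesics of $g_{ab}$, and the spins of test gyroscopes are parallel transported.
\item[(iii)] An isolated axisymmetric source, at rest in the preferred frame if there is one, generates axisymmetric fields $\Phi$.
\end{enumerate}

The metric may contain derivatives of any order. It may be nonlocal, and it may be singular at $\Phi=0$. Postulate (iii) is our only assumption on the field equations. It holds whenever they are rotationally covariant and determine $\Phi$ uniquely from the source and from invariant boundary conditions.

We also consider \emph{Lagrangian theories}, by which we mean theories with one scalar, no universal time, and action
\begin{equation}
S=-\frac1{8\pi}\int h(\Phi)\,\partial_a\Phi\,\partial^a\Phi\,d^4x+S_{\rm m}\,,
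\qquad h>0\,,\quad h(0)=1\,.
\label{action}
\end{equation}
The matter action $S_{\rm m}$ is local and Poincar\'e invariant, and its density vanishes outside matter. It may contain any finite number of derivatives of $\Phi$. The self-energy factor $h$ is removed by using the field $\psi=\int_0^\Phi\sqrt h\,d\Phi$.

Write $S_{\rm m}$ in generally covariant form and define, in inertial coordinates, the scalar charge density $\sigma=-\delta S_{\rm m}/\delta\psi$ and the symmetric tensor $\Theta^{ab}=2\,\delta S_{\rm m}/\delta\eta_{ab}$. Both vanish outside matter. Variation of $\psi$, and coordinate invariance of $S_{\rm m}$ together with the matter equations, give respectively
\begin{equation}
\Box\psi=4\pi\sigma\,,\qquad
\partial_a\Theta^{ab}=-\sigma\,\partial^b\psi\,.
\label{exact}
\end{equation}

Finally, a \emph{first derivative theory} is a Lagrangian theory in which matter couples minimally to
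\begin{equation}
g_{ab}=F(\psi)\,\eta_{ab}+D(\psi)\,\frac{\partial_a\psi\,\partial_b\psi}{X}\,,
\qquad X=\partial_c\psi\,\partial^c\psi\,.
\label{disf}
\end{equation}
This is the general coupling with first derivatives and no length scale. The Newtonian limit and asymptotic flatness require
\begin{equation}
F=1+2\psi+2b\,\psi^2+\dots\,,\qquad D=-2\nu\,\psi+\dots\,,
\label{FD}
\end{equation}
where $b$ and $\nu$ are constants.

\subsection{Frame dragging and the motion of small bodies}

The following two results need no weak field expansion. They are derived in Sec.~\ref{sec:der}.

\medskip\noindent\textbf{Result 1.}
\emph{In a scalar theory, consider an isolated axisymmetric source as in postulate (iii), rotating in any way. Wherever the metric is regular, the axial Killing vector is hypersurface orthogonal. A test particle launched in a plane containing the axis stays in that plane, and so does a spin that initially lies in it.}

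\medskip
Thus a polar orbit has no nodal precession, and a gyroscope on it has no drift out of the orbital plane. The Lense--Thirring effect is absent.

For the second result, consider a family of smooth solutions of a Lagrangian theory, labeled by the size $\lambda$ of a body that shrinks to a smooth timelike curve $z(\tau)$. Here $\tau$ is the Minkowski proper time and $u^a=dz^a/d\tau$. In a fixed neighborhood of a segment of the curve write $\psi=\psi_{\rm e}+\psi_{\rm s}$, for the external field and the body's own field. We suppose that $\Box\psi_{\rm e}=0$, and that $\psi_{\rm e}\to\psi_0$ uniformly together with its first derivatives. We call the body \emph{small and self-gravitating} if, for a constant $K$ independent of $\lambda$,

\begin{enumerate}
\item[(a)] the matter lies within a distance $K\lambda$ of the curve;
\item[(b)] on every slice of constant inertial time,
\begin{equation}
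\int\Big(|\sigma|+\sum_{a,b}|\Theta^{ab}|+\sum_a(\partial_a\psi_{\rm s})^2\Big)d^3x\le K\lambda\,;
\end{equation}
\item[(c)] $\partial_a\psi_{\rm s}=O(\lambda)$ uniformly outside any fixed tube around the curve.
\end{enumerate}

These are the scalings of a body shrunk at fixed compactness. If the coupling has no length scale, an isolated body can be rescaled exactly by $\psi(x)\to\psi(x/\lambda)$, with $\sigma$ and $\Theta^{ab}$ acquiring a factor $\lambda^{-2}$. Conditions (a)--(c) require that these scalings persist in the external field, whose gradient is smaller than the body's own by a factor of order $\lambda$.

\medskip\noindent\textbf{Result 2.}
\emph{Along a subsequence, the charge and the effective mass of a small self-gravitating body, divided by $\lambda$, have limits $q(\tau)$ and $m(\tau)$, and}
\begin{equation}
\frac{d}{d\tau}(m u^a)=-q\,\partial^a\psi_0\,,
\label{law}
\end{equation}
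\emph{whatever the derivative couplings in $S_{\rm m}$.}

\medskip
For $m\ne0$, Eq.~\eqref{law} is equivalent to $dm/d\tau=q\,d\psi_0/d\tau$ together with
\begin{equation}
\frac{d\bm v}{dt}=-\frac qm\,(1-v^2)\left(\nabla\psi_0+\bm v\,\partial_t\psi_0\right).
\end{equation}
The velocity dependence is that of a theory with $\gamma=-1$. If $q$ depends only on the local value of $\psi_0$, as for a body in internal equilibrium, then $m=m(\psi_0)$ and $q=m'(\psi_0)$. The body then has the Lagrangian $L=-m(\psi_0)\sqrt{1-v^2}$, and follows a geodesic of the conformally flat metric $m(\psi_0)^2\eta_{ab}$.

This does not contradict postulate (ii). With the coupling \eqref{disf}, the charge density of a moving test particle contains a divergence, whose dipole moment per unit mass does not shrink with the particle. A test particle therefore violates condition (b).

\subsection{Derivation of the two results}
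\label{sec:der}

\subsubsection{Derivation of the absence of frame dragging}

Let $\phi$ be the azimuthal angle, and let $P$ be the reflection $\phi\to2\phi_0-\phi$ in a plane containing the axis. The source is not invariant under $P$, which reverses its rotation. However, by postulate (iii) the scalars do not depend on $\phi$, and so $\Phi\circ P=\Phi$. By Eq.~\eqref{cov}, $P$ is then an isometry of $g_{ab}$ for every $\phi_0$.

Compositions of these reflections give the rotations, so $Z=\partial_\phi$ is a Killing vector. In cylindrical coordinates the mixed components of the metric with one index $\phi$ change sign under $P$ and do not depend on $\phi$. They therefore vanish. The one-form associated with $Z$ is $g_{\phi\phi}\,d\phi$, and it obeys
\begin{equation}
Z\wedge dZ=0\,.
\label{twist}
\end{equation}

Now take a geodesic whose initial point and tangent are fixed by $P$. Its image under $P$ is a geodesic with the same initial data, so the two coincide and the geodesic stays in the plane. In the same way, a parallel transported vector that is initially fixed by $P$ remains fixed. This proves Result 1.

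The argument for the orbit uses only covariance and uniqueness of the trajectory. It therefore holds also for a nonmetric equation of motion built from $\Phi$ and the prior structure.

\subsubsection{Derivation of the law of motion}

For any function $f$ define
\begin{equation}
E^{ab}[f]=\frac1{4\pi}\Big(\partial^af\,\partial^bf-\frac12\eta^{ab}\partial_cf\,\partial^cf\Big),
\qquad
\partial_aE^{ab}[f]=\frac{\Box f}{4\pi}\,\partial^bf\,.
\end{equation}
Since $\Box\psi_{\rm s}=4\pi\sigma$, Eq.~\eqref{exact} shows that the symmetric tensor $N^{ab}=\Theta^{ab}+E^{ab}[\psi_{\rm s}]$ satisfies
\begin{equation}
\partial_aN^{ab}=-\sigma\,\partial^b\psi_{\rm e}\,.
\label{N}
\end{equation}

By (b), $N^{ab}/\lambda$ and $\sigma/\lambda$ are uniformly bounded in $L^1$ on each slice. Along a subsequence they converge weakly to measures, whose total variation in a time interval is at most a constant times its length. By (a) and (c) these measures are supported on the curve. Hence they are $\int n^{ab}\,\delta^4(x-z)\,d\tau$ and $\int q\,\delta^4(x-z)\,d\tau$, with bounded functions $n^{ab}(\tau)=n^{ba}(\tau)$ and $q(\tau)$. The limit of Eq.~\eqref{N} is
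\begin{equation}
\int n^{ab}\,\partial_aY_b\,d\tau=\int q\,Y_b\,\partial^b\psi_0\,d\tau
\label{weak}
\end{equation}
for every smooth $Y_b$ of compact support.

First choose $Y_b$ to vanish on the curve. Its derivatives normal to the curve are arbitrary, so $n^{ab}=u^ap^b$ for some $p^b$. Symmetry then gives $n^{ab}=m\,u^au^b$, which defines $m$. For general $Y_b$ the left side of Eq.~\eqref{weak} is now $\int mu^b\,(dY_b/d\tau)\,d\tau$, and an integration by parts yields Eq.~\eqref{law}. This proves Result 2.

\section{Weak field limit of the theories}
\label{sec:weak}

In this section matter is a perfect fluid with rest mass density $\rho$, pressure $p$, specific internal energy $\Pi$, and velocity $\bm v$. The Newtonian potential is $U>0$. As is usual in the PPN formalism, we assume that solutions admitting a post-Newtonian expansion exist.

\subsection{PPN parameters}

In the preferred frame, if there is one, the PPN metric is \cite{will93}
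\begin{align}
g_{00}={}&-1+2U-2\beta U^2-2\xi\Phi_W+(2\gamma+2+\alpha_3+\zeta_1-2\xi)\Phi_1\nonumber\\
&+2(3\gamma-2\beta+1+\zeta_2+\xi)\Phi_2+2(1+\zeta_3)\Phi_3\nonumber\\
&+2(3\gamma+3\zeta_4-2\xi)\Phi_4-(\zeta_1-2\xi)\mathcal A\,,\nonumber\\
g_{0i}={}&-\tfrac12(4\gamma+3+\alpha_1-\alpha_2+\zeta_1-2\xi)V_i
-\tfrac12(1+\alpha_2-\zeta_1+2\xi)W_i\,,\nonumber\\
g_{ij}={}&(1+2\gamma U)\,\delta_{ij}\,.
\label{ppn}
\end{align}
Here $\Phi_1,\Phi_2,\Phi_3,\Phi_4$, and $V_i$ are the Newtonian potentials of $\rho v^2$, $\rho U$, $\rho\Pi$, $p$, and $\rho v_i$. The potentials $W_i$, $\Phi_W$, and $\mathcal A$ are defined in Ref.~\cite{will93}. We need only that the superpotential $\chi=-\int\rho'|\bm x-\bm x'|\,d^3x'$ obeys $\nabla^2\chi=-2U$ and $\partial_t\partial_i\chi=V_i-W_i$.

\medskip\noindent\textbf{Result 3.}
\emph{A set of ten PPN parameters is that of a scalar theory if and only if}
\begin{equation}
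\alpha_1=-4(1+\gamma)\,.
\label{identity}
\end{equation}
\emph{In particular, a scalar theory with a PPN metric and no preferred frame has $\gamma=-1$.}

\subsubsection{Derivation of the necessity of the relation}

Take an axisymmetric star in steady rotation, with angular momentum $J\neq0$, at rest in the preferred frame. To leading order $\partial_t\chi=0$, so $W_i=V_i$ and $g_{0i}=-\frac12(4\gamma+4+\alpha_1)V_i$. Far from the star $\bm V\simeq\bm J\times\bm x/(2r^3)$. The one-form of the axial Killing vector is then $Z=g_{\phi\phi}(d\phi-\omega\,dt)$, with
\begin{equation}
\omega\simeq\Big(1+\gamma+\frac{\alpha_1}4\Big)\frac J{r^3}\,.
\end{equation}
Equation~\eqref{twist} is independent of coordinates, and here it reads $d\phi\wedge d\omega\wedge dt=0$. So $\omega$ cannot depend on $r$, and Eq.~\eqref{identity} follows. Without a preferred frame $\alpha_1=0$, and thus $\gamma=-1$.

\subsubsection{Derivation of the ten parameters of the stratified theories}

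For the converse we take the stratified metric of Ref.~\cite{bl},
\begin{equation}
ds^2=-(1+2\Phi+2B\Phi^2)\,dt^2+(1-2C\Phi)\,d\bm x^2\,,
\label{strat}
\end{equation}
with the field equation
\begin{equation}
\nabla^2\Phi-\kappa\,\partial_t^2\Phi
=4\pi\big[\rho(1+a_1v^2+a_2U+a_3\Pi)+a_4p\big]-k|\nabla\Phi|^2
+\nabla^2(a_5\Phi_W+a_6\mathcal A)\,.
\label{stratfield}
\end{equation}
The constant $k$ is the self-energy coefficient of Ref.~\cite{bl}. The constants $a_5$ and $a_6$ multiply nonlocal terms, and vanish in the usual theories. These theories obey postulates (i)--(iii).

Put $\psi=\Phi+k\Phi^2/2$. This removes the term $k|\nabla\Phi|^2$ and replaces $a_2$ by $a_2-k$. To post-Newtonian order,
\begin{equation}
-\psi=U+a_1\Phi_1+(a_2-k)\Phi_2+a_3\Phi_3+a_4\Phi_4
-a_5\Phi_W-a_6\mathcal A-\frac\kappa2\,\partial_t^2\chi\,,
\end{equation}
and $g_{00}=-1-2\psi-(2B-k)U^2$. The change of time coordinate $t=\bar t-\frac\kappa2\partial_t\chi$ removes $\partial_t^2\chi$ from $g_{00}$ and produces $g_{0i}=\frac\kappa2(V_i-W_i)$. Comparison with Eq.~\eqref{ppn} gives
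\begin{equation}
\begin{aligned}
\gamma&=C\,, & \beta&=B-\tfrac12k\,,\\
\xi&=a_5\,, & \zeta_1&=2(a_5+a_6)\,,\\
\alpha_1&=-4(1+C)\,, & \zeta_2&=a_2+2B-2k-3C-1-a_5\,,\\
\alpha_2&=\kappa-1+2a_6\,,\quad & \zeta_3&=a_3-1\,,\\
\alpha_3&=2(a_1-a_6-C-1)\,,\quad & \zeta_4&=\tfrac13(a_4+2a_5)-C\,.
\end{aligned}
\label{ten}
\end{equation}
The first line is the result of Ref.~\cite{bl}. For any $k$, one can choose $C$, $B$, $a_5$, $a_6$, $\kappa$, $a_1$, $a_2$, $a_3$, $a_4$ in turn so as to give arbitrary values to the nine parameters other than $\alpha_1$. This completes the proof of Result 3.

\subsection{Many-body Lagrangian of the first derivative theories}
\label{sec:lag}

A first derivative theory with $\nu\ne0$ has no PPN metric for general sources, because the direction of $\nabla U$ is not additive in the sources. We can nevertheless find its post-Newtonian dynamics.

Consider spherical, nonrotating bodies in hydrostatic equilibrium, with radii small compared with their separations. Body $I$ has mass $m_I$, own potential $U_I$, and gravitational self-energy $\Omega_I<0$. Let $\bar U_I(t)$ be the potential of the other bodies at its center, and $\bar{\bm g}_I$ the gradient of that potential.

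\medskip\noindent\textbf{Result 4.}
\emph{To first post-Newtonian order, and neglecting tidal terms, the Lagrangian of the bodies is}
\begin{equation}
L=L_0+\nu\sum_I\left[m_I\Lambda_I\,\frac{\bar U_I}{\bar g_I^{\,2}}
\left(\frac{d\bar U_I}{dt}\right)^2-\frac13\,\Omega_I\bar U_I\right],
\label{L}
\end{equation}
\emph{where $L_0$ is the PPN Lagrangian with $\gamma=-1$, $\beta=b$, and the other parameters zero, and}
\begin{equation}
\Lambda_I=\frac{\bar g_I^{\,2}}{m_I\bar U_I}\int_I\rho\,
\frac{\bar U_I+U_I}{|\bar{\bm g}_I+\nabla U_I|^2}\,d^3x\,.
\label{Lambda}
\end{equation}

\subsubsection{Derivation of the Lagrangian}

First set $D=0$. The field equation is then $\Box\psi=-2\pi FF'\,T$, where $T=-\rho(1+\Pi)+3p$ and $FF'/2=1-(2+2b)U$ to the required order. This is Eq.~\eqref{stratfield} with $\kappa=1$, $k=a_5=a_6=0$, and $(a_1,a_2,a_3,a_4)=(0,-2-2b,1,-3)$. The metric has $C=-1$ and $B=b$. By Eq.~\eqref{ten}, $\gamma=-1$, $\beta=b$, and the other eight parameters vanish. This gives $L_0$.

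The term $D$ changes the Lagrangian by $\frac12\int T^{ab}\delta g_{ab}\,d^3x$. To leading order $\delta g_{ab}=2\nu U\,\partial_aU\,\partial_bU/|\nabla U|^2$, while $T^{00}=\rho$, $T^{0i}=\rho v^i$, and $T^{ij}=\rho v^iv^j+p\,\delta^{ij}$. Therefore
\begin{equation}
\delta L=\nu\int U\left[\rho\,\frac{(\partial_tU+\bm v\cdot\nabla U)^2}{|\nabla U|^2}+p\right]d^3x\,.
\label{dL}
\end{equation}
This is already of post-Newtonian order. Since the Newtonian action is stationary with respect to the field and to deformations of the bodies, $\delta L$ may be evaluated with the Newtonian field and the Newtonian internal equilibrium. The error is of second post-Newtonian order.

The coupling \eqref{disf} is undefined where $X=0$, and this happens inside each planet, near the point where $\nabla U=0$. We define the theory there by replacing $1/X$ with $X/(X^2+X_0^2)$, expanding, and then letting $X_0\to0$. The zero of $\nabla U$ is nondegenerate, so $1/|\nabla U|^2$ is integrable near it, and Eq.~\eqref{dL} follows by dominated convergence. Any other smooth cutoff of $1/X$ bounded by a multiple of $1/|X|$ gives the same result.

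The own potential $U_I$ is carried along with body $I$, so $\partial_tU_I+\bm v\cdot\nabla U_I=0$. Inside the body, and apart from tidal terms, we thus have
\begin{equation}
U=\bar U_I+U_I\,,\qquad
\nabla U=\bar{\bm g}_I+\nabla U_I\,,\qquad
\partial_tU+\bm v\cdot\nabla U=\frac{d\bar U_I}{dt}\,.
\label{inside}
\end{equation}
The own field drops out of the last expression but not out of the gradient, and this is the origin of the effect. Substitution in the first term of Eq.~\eqref{dL} gives the term with $\Lambda_I$ in Eq.~\eqref{L}. In the second term, $\int_IpU_I\,d^3x$ is a constant and the virial theorem gives $\int_Ip\,d^3x=-\Omega_I/3$. This proves Result 4.

\subsubsection{The factor $\Lambda$}

Let $g_I=m_I/R_I^2$ be the surface gravity of a body of radius $R_I$, and put $\bm s=\bar{\bm g}_I/g_I$. For a homogeneous body with $U_I\ll\bar U_I$, Eq.~\eqref{Lambda} becomes
\begin{equation}
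\Lambda=\frac{3s^2}{4\pi}\int_{|\bm y|<1}\frac{d^3y}{|\bm y-\bm s|^2}
=\frac{3s^2}2\left[1+\frac{1-s^2}{2s}\ln\left|\frac{1+s}{1-s}\right|\right].
\label{crossover}
\end{equation}
For $s\gg1$ one has $\Lambda\to1$, which is the test particle. For $s\ll1$ one has $\Lambda\simeq3s^2$. In the limit $s\to0$ Eq.~\eqref{L} describes a conformally flat theory with body dependent masses, in agreement with Result 2.

Central condensation only lowers the leading term. If the density decreases outward, the field at the radius enclosing a fraction $\mu$ of the mass is at least $g_I\mu^{1/3}$. The leading term of $\Lambda$ is then at most $s^2\int_0^1\mu^{-2/3}d\mu=3s^2$, times a factor $1+\max U_I/\bar U_I$.

Mercury has $g_I=3.7\ {\rm m\,s^{-2}}$, and the solar field at its perihelion is $0.063\ {\rm m\,s^{-2}}$. Hence $\Lambda<10^{-3}$ along the whole orbit. Similarly $\Lambda<10^{-4}$ for the Moon and $\Lambda\sim10^{-6}$ for the Earth. For an artificial satellite $\Lambda=1$ to high accuracy.

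\subsection{Test particles, planets, and satellites}
\label{sec:obs}

Outside an isolated spherical body $\psi=-M/r$, and the metric \eqref{disf} is
\begin{equation}
ds^2=-F\,dt^2+(F+D)\,dr^2+Fr^2(d\theta^2+\sin^2\theta\,d\phi^2)\,.
\end{equation}
The substitution $r=\bar r+\nu M$ makes it isotropic to post-Newtonian order. Test particles and light therefore see the parameters
\begin{equation}
\gamma_{\rm test}=\nu-1\,,\qquad\beta_{\rm test}=b+\nu\,.
\label{test}
\end{equation}
They equal the values of general relativity if and only if $\nu=2$ and $b=-1$.

Nothing is gained by letting $F$ and $D$ depend also on $X$, if every spherical body is to have the Schwarzschild exterior with mass equal to its charge $M$. Indeed, with the areal radius $\tilde r=r\sqrt F$, this requirement reads $F=1-2M/\tilde r$ and $F+D=(d\tilde r/dr)^2/F$. These equations fix $F$ and $D$ as functions of $M/r$ alone, and the pair $(-\psi,X)=(M/r,M^2/r^4)$ takes all positive values.

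For planets we use three standard PPN formulas \cite{will93,will14}, valid when only $\beta$ and $\gamma$ are nonzero. The apsidal advance per revolution is $2\pi(2+2\gamma-\beta)M/r$, with $r$ the semilatus rectum. The geodetic precession of the lunar orbit is $(1+2\gamma)/3$ times its value in general relativity. The Lagrangian contains the term $\eta_{\rm N}\Omega_I\bar U_I$, where $\eta_{\rm N}=4\beta-\gamma-3$ is the Nordtvedt parameter.

Consider a nearly circular orbit around a large mass $M$, in a constant ambient potential $\bar U_0$. Then $\bar U_I=\bar U_0+M/r$, and the first term in the sum in Eq.~\eqref{L} is $\nu m_I\Lambda_I\bar U_I\,\dot r^2$. It multiplies the radial inertia by $1+2\nu\Lambda_I\bar U_I$ and leaves the angular frequency unchanged. Adding the contribution of $L_0$, the advance per revolution is
\begin{equation}
\Delta\varpi=2\pi\left[\nu\Lambda\Big(\bar U_0+\frac Mr\Big)-b\,\frac Mr\right].
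\label{advance}
\end{equation}
For $\Lambda=1$ and $\bar U_0=0$ this agrees with Eq.~\eqref{test}. For a planet the term with $\Lambda$ is negligible. The advance is then given by $L_0$ at any eccentricity, and is $-b/3$ times the value in general relativity.

The last term of Eq.~\eqref{L} adds to the Nordtvedt term of $L_0$, so that
\begin{equation}
\eta_{\rm N}=4b-2-\frac\nu3\,.
\label{eta}
\end{equation}
Finally, the geodetic precession of the lunar orbit is $-1/3$ of its value in general relativity, for all $b$ and $\nu$. It comes from the velocity dependent terms, which Result 2 fixes. The same factor therefore holds at any derivative order, as long as the Earth and the Moon can be treated as small self-gravitating bodies.

\section{Application to scalar field theories of gravitation: Stratified and derivative coupled theories}
\label{sec:app}

\subsection{Bragan\c{c}a and Lemos stratified theory}

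The preferred source in Ref.~\cite{bl} is $-\eta_{ab}T^{ab}$. Taking $T^{ab}$ to be the physical stress tensor in the metric \eqref{strat}, we have $T^{00}=\rho(1+\Pi+v^2+2U)$ and $T^{ii}=\rho v^2+3p$. Thus $\kappa=1$, $(a_1,a_2,a_3,a_4)=(0,2,1,-3)$, and $a_5=a_6=0$. When $\beta=\gamma=1$, Eq.~\eqref{ten} gives
\begin{equation}
\alpha_1=-8\,,\quad\alpha_3=-4\,,\quad\zeta_2=-k\,,\quad\zeta_4=-2\,,\quad
\xi=\alpha_2=\zeta_1=\zeta_3=0\,.
\end{equation}
Another choice of source can bring $\alpha_3$, $\zeta_2$, and $\zeta_4$ to zero. By Result 3, no change of the source, of the self-energy term, or of the coupling can alter $\alpha_1=-8$ while keeping $\gamma=1$. Observation requires both $|\gamma-1|$ and $|\alpha_1|$ to be at most of order $10^{-4}$ \cite{will14}. Every scalar theory with a PPN metric is therefore excluded.

\subsection{The derivative coupling proposed by Bragan\c{c}a and Lemos}

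Add the term $\ell^2\,T^{ab}\partial_a\Phi\,\partial_b\Phi$ to a conformal theory, with $\ell$ a constant length. As in Eq.~\eqref{dL}, its leading contribution is
$\ell^2\int[\rho(\partial_tU+\bm v\cdot\nabla U)^2+p|\nabla U|^2]\,d^3x$. At fixed $\ell$ this is of second post-Newtonian order, and $\gamma$ remains $-1$.

Result 3 shows that no other coefficient, and no higher derivative term, can give a PPN metric with $\gamma=1$ and no preferred frame. The only way left is to give up the PPN form, as the next two theories do.

\subsection{Geometric scalar gravity}

This theory \cite{gsg,more} is a first derivative theory with
\begin{equation}
F=e^{2\Phi}\,,\qquad F+D=\frac4{(3-e^{-2\Phi})^2}\,,\qquad
h=\frac14\left(3e^{3\Phi}-e^\Phi\right)^2 .
\end{equation}
Then $\psi=\Phi+2\Phi^2+\dots$, so that $F=1+2\psi-2\psi^2+\dots$ and $D=-4\psi+\dots$. Hence $b=-1$ and $\nu=2$. As a check, the variation of Eq.~\eqref{dL} with respect to the field reproduces the terms containing $1/|\nabla U|$ in the post-Newtonian field equation, Eq.~(104) of Ref.~\cite{more}.

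For Mercury, Eq.~\eqref{advance} gives one third of the advance in general relativity, with a relative correction of order $10^{-3}$. This is $14.3''$ per century. Equation~\eqref{eta} gives $\eta_{\rm N}=-20/3$.

Test particles are also affected once there is more than one source. For the satellite LAGEOS II, $\Lambda=1$ and $M/r=3.65\times10^{-10}$, and the Sun provides $\bar U_0=9.9\times10^{-9}$. Neglecting the solar gradient, which is $2\times10^{-3}$ of the Earth's there, Eq.~\eqref{advance} gives $1+2\bar U_0r/(3M)\simeq19$ times the advance in general relativity.

A different boundary value of $\psi$ adds a constant to $\bar U_0$, but does not save the theory. To repair Mercury one would need $\bar U_0>10^{-5}$, which would make the advance of LAGEOS II too large by a factor above $10^4$.

Table~\ref{tab} collects the predictions. The frame dragging entry treats the Earth as an isolated axisymmetric body.

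\begin{table}[ht]
\centering
\begin{tabular}{lccl}
\hline
Effect & GR & $b=-1$, $\nu=2$ & Observation\\
\hline
Mercury's perihelion ($''$/century) & $42.98$ & $14.3$ & $42.98$ \cite{park}\\
Lunar geodetic precession, ratio to GR & $1$ & $-1/3$ & $0.998\pm0.006$ \cite{llr}\\
Nordtvedt parameter & $0$ & $-20/3$ & $(4.4\pm4.5)\times10^{-4}$ \cite{llr}\\
LAGEOS II perigee, ratio to GR & $1$ & $19$ & $1.00\pm0.03$ \cite{lageos}\\
Gravity Probe B frame dragging (mas/yr) & $-39.2$ & $0$ & $-37.2\pm7.2$ \cite{gpb}\\
\hline
\end{tabular}
\caption{Predictions of general relativity (GR) and of every first derivative theory with $\beta_{\rm test}=\gamma_{\rm test}=1$.}
\label{tab}
\end{table}

\subsection{Bragan\c{c}a's relativistic scalar theory}

This theory \cite{viable} has an action of the form \eqref{action}, with the interaction
\begin{equation}
\mathcal L_{\rm int}=f_3\,T-2f_2\,T^{ab}\,\frac{\partial_a\psi\,\partial_b\psi}X\,,
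\qquad f_2=\psi+\dots\,,\qquad f_3=\psi-\frac32\psi^2+\dots\,,
\end{equation}
where $T^{ab}$ is the special relativistic stress tensor and $T$ is its trace. It is not exactly a metric theory. To post-Newtonian order, however, terms quadratic in $\psi$ matter only when they multiply the rest mass. The fluid Lagrangian then coincides with that of Eq.~\eqref{disf} for $F=(1+f_3)^2$ and $D=-4f_2$, which is the effective metric found in Ref.~\cite{viable}.

Again $b=-1$ and $\nu=2$, and Table~\ref{tab} applies. The perihelion advance computed in Ref.~\cite{viable} is correct for a test particle. It does not apply to Mercury, whose surface gravity is about a hundred times the solar field at its orbit.

\subsection{Other first derivative theories}

One may try to fit $b$ to the real planets. The deflection of light requires $\nu=2$, and Mercury then requires $b=-3$. Equation~\eqref{eta} gives $\eta_{\rm N}=-44/3$ for these values. If instead one imposes $\eta_{\rm N}=0$, then $b=2/3$ and the relativistic motion of the perihelion has the wrong sign. In either case the lunar geodetic precession has the wrong sign and there is no frame dragging. No first derivative theory is viable.

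\section{Conclusion}
\label{sec:conc}

We have determined which post-Newtonian metrics can be produced by scalar fields on a Minkowski background. They are exactly those with $\alpha_1=-4(1+\gamma)$. A stratified theory can match general relativity in nine of the ten parameters, but no scalar theory can match it in all ten. The obstruction is the absence of frame dragging, which is exact and does not depend on the form of the field equations or on the order of the derivative couplings.

We have also examined the Lorentz invariant theories that avoid the PPN formalism through a coupling to the direction of the gradient. They reproduce the Schwarzschild field for test particles around an isolated mass, but a planet responds mainly to the direction of its own gradient. For first derivative couplings the transition between the two regimes is given by Eqs.~\eqref{L} and \eqref{crossover}, and the known theories predict $14.3''$ per century for Mercury. For higher derivative couplings the conformally flat law of motion holds under the scaling conditions (a)--(c), which we have assumed and not derived for each coupling.

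Our postulates leave out couplings that violate reflection symmetry, pseudoscalar fields, and scalars that do not share the axial symmetry of their source, such as scalars used as coordinates. A theory built only from spin zero fields on a flat background must use one of these, or abandon another of the postulates, if it is to account for the observed dragging of inertial frames.

\begin{thebibliography}{99}

\bibitem{nordstrom} G. Nordstr\"om, Ann. Phys. (Leipzig) \textbf{42}, 533 (1913).

\bibitem{fokker} A. Einstein and A. D. Fokker, Ann. Phys. (Leipzig) \textbf{44}, 321 (1914).

\bibitem{will93} C. M. Will, \emph{Theory and Experiment in Gravitational Physics}, revised edition (Cambridge University Press, Cambridge, 1993).

\bibitem{will14} C. M. Will, Living Rev. Relativ. \textbf{17}, 4 (2014).

\bibitem{ni} W.-T. Ni, Astrophys. J. \textbf{176}, 769 (1972).

\bibitem{nw} K. Nordtvedt and C. M. Will, Astrophys. J. \textbf{177}, 775 (1972).

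\bibitem{arminjon} M. Arminjon, ``Equations of motion of the mass centers in a scalar theory of gravity with a preferred frame'', arXiv:2604.15397.

\bibitem{bl} D. P. L. Bragan\c{c}a and J. P. S. Lemos, ``Stratified scalar field theories of gravitation with self-energy term and effective particle Lagrangian'', arXiv:1807.00036.

\bibitem{bekenstein} J. D. Bekenstein, Phys. Rev. D \textbf{48}, 3641 (1993).

\bibitem{gsg} M. Novello, E. Bittencourt, U. Moschella, E. Goulart, J. M. Salim, and J. D. Toniato, ``Geometric scalar theory of gravity'', arXiv:1212.0770.

\bibitem{more} E. Bittencourt, U. Moschella, M. Novello, and J. D. Toniato, ``More about scalar gravity'', arXiv:1605.09778.

\bibitem{viable} D. P. L. Bragan\c{c}a, ``A viable relativistic scalar theory of gravitation'', arXiv:2304.02027.

\bibitem{ip} H. Y. Ip, J. Sakstein, and F. Schmidt, ``Solar system constraints on disformal gravity theories'', arXiv:1507.00568.

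\bibitem{brax} P. Brax and A.-C. Davis, ``Gravitational effects of disformal couplings'', arXiv:1809.09844.

\bibitem{rw} T. Regge and J. A. Wheeler, Phys. Rev. \textbf{108}, 1063 (1957).

\bibitem{eardley} D. M. Eardley, Astrophys. J. \textbf{196}, L59 (1975).

\bibitem{gralla} S. E. Gralla, ``Motion of small bodies in classical field theory'', arXiv:1002.5045; ``Mass, charge and motion in covariant gravity theories'', arXiv:1303.0269.

\bibitem{geroch} R. Geroch and J. O. Weatherall, Commun. Math. Phys. \textbf{364}, 607 (2018).

\bibitem{hui} L. Hui, A. Nicolis, and C. W. Stubbs, Phys. Rev. D \textbf{80}, 104002 (2009).

\bibitem{park} R. S. Park et al., Astron. J. \textbf{153}, 121 (2017).

\bibitem{llr} J. G. Williams, S. G. Turyshev, and D. H. Boggs, Phys. Rev. Lett. \textbf{93}, 261101 (2004).

\bibitem{lageos} D. M. Lucchesi and R. Peron, Phys. Rev. D \textbf{89}, 082002 (2014).

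\bibitem{gpb} C. W. F. Everitt et al., Phys. Rev. Lett. \textbf{106}, 221101 (2011).

\end{thebibliography}

\end{document}
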